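\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\C}{\mathbb{C}}

\title[The fourfold Askey--Wilson series]
{A short proof of the fourfold series for the Askey--Wilson eigenfunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoshino, Noumi and Shiraishi expressed the power series eigenfunction of the
Askey--Wilson operator as a fourfold sum with factorized terms. Their proof
combines Verma's expansion, Andrews' $q$-Watson sum, and the transformations of
Singh and Sears. We give a short proof that assumes no summation or
transformation formula. We derive one connection formula from the bidiagonal
form of the operator and apply it three times, once in base $q$ and twice in
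base $q^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<|q|<1$ and $a,b,c,d\in\C^*$. We write
$(w;q)_n=\prod_{i=0}^{n-1}(1-q^iw)$ and
$(w_1,\dots,w_r;q)_n=\prod_i(w_i;q)_n$, and omit the base when it is $q$.
An expression such as $qs/ab$ means $qs/(ab)$. The Askey--Wilson operator
\cite{AW} is
\[
D=h(x)(T-1)+h(1/x)(T^{-1}-1),\qquad
h(x)=\frac{(1-ax)(1-bx)(1-cx)(1-dx)}{(1-x^2)(1-qx^2)},
\]
where $T$ is the shift $x\mapsto qx$. Let $s=q^{-\lambda}$, so that
$Tx^{-\lambda}=sx^{-\lambda}$. For generic $s$ there is a unique formal series
$f(x;s)=f(x;s|a,b,c,d|q)\in x^{-\lambda}(1+x\C[[x]])$ with
\[
Df(x;s)=\Bigl(s+\frac{abcd}{qs}-1-\frac{abcd}{q}\Bigr)f(x;s).
\]
Following \cite{HNS}, put
\begin{align*}
c_e(k,l;s)&=
\frac{(a^2,q^{4l}s^2;q^2)_k}{(q^2,q^{4l+2}s^2/a^2;q^2)_k}
\Bigl(\frac{q^2}{a^2}\Bigr)^{k}\\
&\quad\times
\frac{(c^2/q,s^2/a^2;q^2)_l}{(q^2,q^3s^2/a^2c^2;q^2)_l}\,
\frac{(s)_{2l}\,(q^2s^2/a^4;q^2)_{2l}}{(qs/a^2)_{2l}\,(s^2/a^2;q^2)_{2l}}
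\Bigl(\frac{q^2}{c^2}\Bigr)^{l},\\[1ex]
c_o(m,n;s)&=
\frac{(-b/a,\,s,\,qs/cd,\,qs^2/a^2c^2)_m}
{(q,\,q^2s^2/abcd)_m\,(qs^2/a^2c^2;q^2)_m}\Bigl(\frac qb\Bigr)^{m}\\
&\quad\times
\frac{(-d/c,\,q^ms,\,qs/ab,\,-q^{m+1}s/ac,\,q^{m+1}s^2/a^2c^2)_n}
{(q,\,q^{m+2}s^2/abcd,\,-qs/ac)_n\,(q^{2m+1}s^2/a^2c^2;q^2)_n}
\Bigl(\frac qd\Bigr)^{n}.
\end{align*}

\begin{thm}[Hoshino, Noumi and Shiraishi {\cite[Theorem 1.2]{HNS}}]\label{main}
For generic $s$,
\begin{equation}\label{four}
f(x;s)=x^{-\lambda}\sum_{k,l,m,n\ge0}
c_e(k,l;q^{m+n}s)\,c_o(m,n;s)\,x^{2k+2l+m+n}.
\end{equation}
\end{thm}

\subsection*{Previous work}
Theorem~\ref{main} is the main result of \cite{HNS}, where it is used to prove
Lassalle's conjectures on one-row Macdonald polynomials of types $B$, $C$ and
$D$. The proof there is the only one I know of. It first converts the
${}_4\phi_3$ formula for the Askey--Wilson polynomials into a series for $f$
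with ${}_6\phi_5$ coefficients. It then applies Verma's $q$-extension of the
Fields--Wimp expansion (twice), Andrews' $q$-analogue of Watson's sum, Singh's
quadratic transformation, Sears' transformation (twice) and the $q$-binomial
theorem.

Hoshino and Shiraishi \cite{HS1,HS2} used Theorem~\ref{main} to obtain fourfold
formulas for one-column Koornwinder polynomials. In \cite{HS2} they interpret
such a formula as a product of transition matrices along a chain of parameter
specializations. There the transition matrices are deduced from the fourfold
formula.

\subsection*{What is new}
The contribution of this note is a short, self-contained proof of
Theorem~\ref{main}. It runs in the opposite direction to \cite{HS2}: we compute
the transition matrices first, and \eqref{four} is their product. The key point
is that the operator with parameters $(a,-a,c,-c)$ is also an Askey--Wilson
operator in the variable $x^2$ and base $q^2$. This gives the chain
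\begin{align*}
(a,b,c,d\,|\,q)&\longrightarrow(a,-a,c,-c\,|\,q)=(a^2,c^2,-1,-q\,|\,q^2)\\
&\longrightarrow(a^2,q,-1,-q\,|\,q^2)\longrightarrow(1,q,-1,-q\,|\,q^2).
\end{align*}
The last operator is $T+T^{-1}-2$, whose eigenfunction is $x^{-\lambda}$. The
three arrows produce the sums over $(m,n)$, over $l$ and over $k$, and all three
are cases of one connection formula, Proposition~\ref{conn}.

The ${}_6\phi_5$ series, the $q$-binomial theorem and the identities of Verma,
Andrews and Singh are not needed. Sears' transformation is used once, and we
obtain it along the way from a symmetry of the connection problem.

The individual tools are classical. For polynomials, Proposition~\ref{conn} is
a case of the connection formula of Askey and Wilson \cite[\S6]{AW} (see also
\cite[\S2.2]{CG}), rewritten by Sears' transformation. Lemma~\ref{bidiag}
extends the familiar action of $D$ on $(ax,a/x)_n$ to arbitrary degree. The link
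between Sears' transformation and parameter symmetry goes back to \cite{AW}.
Comparing difference operators to obtain quadratic transformations is a method
used by Ruijsenaars \cite{R} and Stokman \cite{S}. No result from these sources
is assumed in the proof.

\section{The bidiagonal form of $D$}\label{sec:bi}

Whenever $s$ is replaced by $q^js$, the symbol $x^{-\lambda}$ is replaced by
$x^{j-\lambda}$. Put $u=qs^2/abcd$.

The functions $h(x)$ and $h(1/x)$ are regular at $x=0$, with values $1$ and
$abcd/q$. Hence $D$ acts on $M=x^{-\lambda}\C[[x]]$, and
$Dx^{j-\lambda}=x^{j-\lambda}(E_j+O(x))$, where
\begin{equation}\label{E}
E_j=(q^js-1)\Bigl(1-\frac{abcd}{q^{j+1}s}\Bigr),\qquad
E_i-E_j=\frac su\,(q^{-i}-q^{-j})(1-q^{i+j}u).
\end{equation}
For generic $s$ the $E_j$ are distinct. By triangularity, $f(x;s)$ exists and is
the only eigenfunction of $D$ in $M$ with leading term $x^{-\lambda}$. In
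particular, it is symmetric in $a,b,c,d$.

Any sequence of the form $x^{j-\lambda}(1+O(x))$, $j\ge0$, is a basis of $M$, in
the sense that each element of $M$ is a unique infinite linear combination of
its members. Only finitely many terms contribute to each power of $x$, and $D$
may be applied termwise.

In Theorem~\ref{main} and Proposition~\ref{conn}, the coefficient of each power
of $x$ on either side is a rational function. Its denominator is a product of
monomials, factors $1-q^i$ with $i\ge1$, and factors $1-\kappa s$ or
$1-\kappa s^2$ with $\kappa$ independent of $s$. So we may take all parameters
generic in the proofs. The results then hold for arbitrary nonzero parameters
and all $s$ outside a countable set.

Define a basis of $M$ by
\[
e_j=x^{j-\lambda}\,\frac{(ax,\,q^{j+1}sx/a)_\infty}{(q^{-j}ax/s,\,qx/a)_\infty}
\qquad(j\ge0).
\]
It does not depend on $b,c,d$.

\begin{lem}\label{bidiag}
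We have $De_j=E_je_j+\mu_je_{j+1}$, where
\[
\mu_j=\frac{a}{q^{2j+1}u}\,
(1-q^js)(1-q^{j+1}s/ab)(1-q^{j+1}s/ac)(1-q^{j+1}s/ad).
\]
\end{lem}

\begin{proof}
It suffices to treat $j=0$ and then replace $s$ by $q^js$. Put $z=qs/a$. From
the definition,
\[
\frac{e_1}{e_0}=\frac{x}{(1-zx)(1-x/z)},\qquad
\frac{Te_0}{e_0}=\frac{(s-ax)(1-qx/a)}{(1-ax)(1-zx)}
=1+\frac{(s-1)(1-qx^2)}{(1-ax)(1-zx)},
\]
and $T^{-1}e_0/e_0$ is obtained from $Te_0/e_0$ by $x\mapsto1/x$. Therefore
\[
\frac{De_0}{e_0}=R(x)+R(1/x),\qquad
R(x)=(s-1)\frac{(1-bx)(1-cx)(1-dx)}{(1-x^2)(1-zx)}.
\]
This sum is invariant under $x\mapsto1/x$ and finite at $0$ and $\infty$. The
simple poles at $x=\pm1$ cancel, leaving only simple poles at $x=z^{\pm1}$. So
it equals $E+\mu\,e_1/e_0$ for some constants $E$ and $\mu$. Setting $x=0$ gives
$E=R(0)+R(\infty)=(s-1)(1-bcd/z)=E_0$. Comparing residues at $x=1/z$ gives
$\mu=(s-1)z(1-b/z)(1-c/z)(1-d/z)=\mu_0$.
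\end{proof}

\section{The connection formula}

\begin{prp}\label{conn}
Let $\beta,\delta\in\C^*$, $u=qs^2/abcd$ and $v=qs^2/a\beta c\delta$. For
generic $s$,
\[
f(x;s|a,b,c,d|q)=\sum_{m,n\ge0}K_{m+n}U_mV_n\,
f(x;q^{m+n}s|a,\beta,c,\delta|q),
\]
where
\begin{gather*}
K_N=\frac{(s,\,qs/ac,\,qs/c\beta,\,qs/a\delta)_N}{(qu,\,q^Nv)_N},\\
U_m=\frac{(b/\beta,\,qs/cd)_m}{(q,\,qs/c\beta)_m}\Bigl(\frac qb\Bigr)^m,\qquad
V_n=\frac{(d/\delta,\,qs/ab)_n}{(q,\,qs/a\delta)_n}\Bigl(\frac qd\Bigr)^n .
\end{gather*}
\end{prp}

\begin{proof}
A prime indicates that $(b,d)$ is replaced by $(\beta,\delta)$, and hence $u$ by
$v$. The series $f'_i=f(x;q^is|a,\beta,c,\delta|q)$ form a basis of $M$, and
$D'f'_i=E'_if'_i$. Fix $N\ge0$, and for $w\in M$ let $L(w)$ be the coefficient
of $f'_N$ in $w$. Writing $f=f(x;s|a,b,c,d|q)$, we must show that
\begin{equation}\label{goal}
L(f)=K_N\sum_{n=0}^NU_{N-n}V_n .
\end{equation}

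\smallskip\noindent
\emph{Step 1: two first-order recurrences.}
Write $f=\sum_jr_je_j$ and $t_j=L(e_j)$. Then $r_0=1$, $t_N=1$, and $t_j=0$ for
$j>N$. By Lemma~\ref{bidiag}, the equations $Df=E_0f$ and $L(D'e_j)=E'_NL(e_j)$
read
\[
(E_0-E_{j+1})\,r_{j+1}=\mu_jr_j,\qquad (E'_N-E'_j)\,t_j=\mu'_jt_{j+1}.
\]
By \eqref{E}, for $0\le j<N$ these say that
\begin{align*}
\frac{r_{j+1}}{r_j}&=-\frac{a}{q^js}\,
\frac{(1-q^js)(1-q^{j+1}s/ab)(1-q^{j+1}s/ac)(1-q^{j+1}s/ad)}
{(1-q^{j+1})(1-q^{j+1}u)},\\
\frac{t_j}{t_{j+1}}&=-\frac{a}{q^{j+1}s}\,
\frac{(1-q^js)(1-q^{j+1}s/a\beta)(1-q^{j+1}s/ac)(1-q^{j+1}s/a\delta)}
{(1-q^{j-N})(1-q^{N+j}v)}.
\end{align*}
Multiplying the second line over $0\le j<N$ gives
\[
t_0=\Bigl(\frac as\Bigr)^N
\frac{(s,\,qs/a\beta,\,qs/ac,\,qs/a\delta)_N}{(q,\,q^Nv)_N}.
\]
The first line divided by the second is the ratio of consecutive terms in
$L(f)=\sum_{j=0}^Nr_jt_j$. Thus
\begin{equation}\label{L}
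L(f)=\frac{(s,\,qs/ac)_N}{(q,\,qu,\,q^Nv)_N}\Bigl(\frac as\Bigr)^N
W\Bigl(q^Nv,\frac{qs}{ab},\frac{qs}{ad};\,
qu,\frac{qs}{a\beta},\frac{qs}{a\delta}\Bigr),
\end{equation}
where
\[
W(A,B,C;X,Y,Z)=(X,Y,Z)_N\sum_{j=0}^N
\frac{(q^{-N},A,B,C)_j}{(q,X,Y,Z)_j}\,q^j .
\]
Note that $W$ is a polynomial, symmetric in $A,B,C$ and in $X,Y,Z$.

\smallskip\noindent
\emph{Step 2: exchange $a$ and $c$.}
Call the six arguments in \eqref{L} $A,B,C,X,Y,Z$, in that order. They satisfy
$ABC=q^{N-1}XYZ$ and are otherwise free, since $B,C,X,Y,Z$ can be prescribed in
turn by choosing $b,d,c,\beta,\delta$. Exchanging $a$ and $c$ changes neither
$f$ nor the $f'_i$, so it fixes $L(f)$. It also fixes $A$, $X$ and the first
fraction in \eqref{L}, and it multiplies $B,C,Y,Z$ by $a/c=X/BC$. Hence
\begin{equation}\label{sears}
W(A,B,C;X,Y,Z)=\rho^{-N}W(A,\rho B,\rho C;X,\rho Y,\rho Z),\qquad
\rho=\frac{X}{BC}.
\end{equation}
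By continuity this holds for all nonzero arguments with $ABC=q^{N-1}XYZ$. (It is
Sears' transformation \cite[(2.10.4)]{GR}.)

\smallskip\noindent
\emph{Step 3: reorder the arguments.}
Let $W_0$ be the value of $W$ in \eqref{L}. Apply \eqref{sears} to the same six
arguments in the order
$(qs/ab,\,q^Nv,\,qs/ad;\ qs/a\delta,\,qu,\,qs/a\beta)$. Now
$\rho=q^{-N-1}a\beta cd/s^2$, and we get
\begin{equation}\label{W0}
W_0=\rho^{-N}\,(qs/a\delta,\,q^{1-N}\beta/b,\,q^{-N}cd/s)_N
\sum_{n=0}^N\frac{(q^{-N},\,qs/ab,\,d/\delta,\,q^{-N}c\beta/s)_n}
{(q,\,qs/a\delta,\,q^{1-N}\beta/b,\,q^{-N}cd/s)_n}\,q^n .
\end{equation}
Reading a product backwards gives
$(w)_N/(w)_{N-n}=(q^{1-N}/w)_n\,(-w)^nq^{n(N-1)-\binom n2}$. It follows that
\begin{gather*}
\frac{U_{N-n}}{U_N}=
\frac{(q^{-N},\,q^{-N}c\beta/s)_n}{(q^{1-N}\beta/b,\,q^{-N}cd/s)_n}\,d^n,\\
\rho^{-N}(q^{1-N}\beta/b,\,q^{-N}cd/s)_N
=\Bigl(\frac{qs}{ab}\Bigr)^N(b/\beta,\,qs/cd)_N
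=\Bigl(\frac sa\Bigr)^N(q,\,qs/c\beta)_N\,U_N .
\end{gather*}
By the first line, the $n$th summand in \eqref{W0} is $U_{N-n}V_n/U_N$. By the
second,
\[
W_0=\Bigl(\frac sa\Bigr)^N(q,\,qs/c\beta,\,qs/a\delta)_N\sum_{n=0}^NU_{N-n}V_n .
\]
Substituting this in \eqref{L} gives \eqref{goal}.
\end{proof}

If $\delta=d$, then $V_n=0$ for $n>0$, and Proposition~\ref{conn} becomes
\begin{equation}\label{one}
f(x;s|a,b,c,d|q)=\sum_{m\ge0}
\frac{(b/\beta,\,s,\,qs/cd,\,qs/ac,\,qs/ad)_m}
{(q,\,q^2s^2/abcd,\,q^{m+1}s^2/a\beta cd)_m}\Bigl(\frac qb\Bigr)^m
f(x;q^ms|a,\beta,c,d|q).
\end{equation}

\section{Proof of Theorem \ref{main}}

We use the elementary rules
\[
(w)_{m+n}=(w)_m(q^mw)_n,\qquad (w)_{2n}=(w,qw;q^2)_n,\qquad
(w,-w)_n=(w^2;q^2)_n .
\]

\subsection*{The sum over $m$ and $n$}
Take $\beta=-a$ and $\delta=-c$ in Proposition~\ref{conn}. Then $v=qs^2/a^2c^2$
and $qs/c\beta=qs/a\delta=-qs/ac$. Since
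\[
\frac{(qs/ac,-qs/ac)_N}{(q^Nv)_N}=\frac{(qv;q^2)_N\,(v)_N}{(v)_{2N}}
=\frac{(v)_N}{(v;q^2)_N},
\qquad\text{we have}\qquad
K_N=\frac{(s,\,-qs/ac,\,v)_N}{(qu)_N\,(v;q^2)_N}.
\]
Splitting each product of length $m+n$ after its first $m$ factors gives
$K_{m+n}U_mV_n=c_o(m,n;s)$. Thus
\begin{equation}\label{odd}
f(x;s|a,b,c,d|q)=\sum_{m,n\ge0}c_o(m,n;s)\,f(x;q^{m+n}s|a,-a,c,-c|q).
\end{equation}

\subsection*{Passing to base $q^2$}
Put $y=x^2$. Then $T$ is the shift $y\mapsto q^2y$, and it multiplies
$y^{-\lambda/2}=x^{-\lambda}$ by $s$. Define
\[
g(s|\xi,\eta)=f(y;s|\xi,\eta,-1,-q|q^2)\in x^{-\lambda}(1+x^2\C[[x^2]]).
\]
This series is symmetric in $\xi,\eta$. In the operator that defines it, the
coefficient $h$ is
\[
\frac{(1-\xi y)(1-\eta y)(1+y)(1+qy)}{(1-y^2)(1-q^2y^2)}
=\frac{(1-\xi x^2)(1-\eta x^2)}{(1-x^2)(1-qx^2)} .
\]
For $(\xi,\eta)=(a^2,c^2)$ this is $h(x)$ with parameters $(a,-a,c,-c)$ and base
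$q$. For $(\xi,\eta)=(q,1)$ it is $1$. By uniqueness of the eigenfunction with
leading term $x^{-\lambda}$,
\begin{equation}\label{ends}
g(s|a^2,c^2)=f(x;s|a,-a,c,-c|q),\qquad g(s|q,1)=x^{-\lambda}.
\end{equation}

\subsection*{The sums over $l$ and $k$}
In \eqref{one}, replace $(x;a,b,c,d,\beta;q)$ by $(y;\xi,\eta,-1,-q,\zeta;q^2)$.
Since $(s,qs,-q^2s/\xi,-qs/\xi;q^2)_l=(s,-qs/\xi)_{2l}$, the result is
\begin{equation}\label{g}
g(s|\xi,\eta)=\sum_{l\ge0}
\frac{(\eta/\zeta;q^2)_l\,(s,-qs/\xi)_{2l}}
{(q^2,\,q^3s^2/\xi\eta,\,q^{2l+1}s^2/\xi\zeta;q^2)_l}
\Bigl(\frac{q^2}{\eta}\Bigr)^l g(q^{2l}s|\xi,\zeta).
\end{equation}
For $(\xi,\eta,\zeta)=(a^2,c^2,q)$, the $l$th coefficient in \eqref{g} is
$c_e(0,l;s)$, because
\[
(-qs/a^2)_{2l}=\frac{(q^2s^2/a^4;q^2)_{2l}}{(qs/a^2)_{2l}},\qquad
(q^{2l}s^2/a^2;q^2)_l=\frac{(s^2/a^2;q^2)_{2l}}{(s^2/a^2;q^2)_l}.
\]
For $(\xi,\eta,\zeta)=(q,a^2,1)$, the $k$th coefficient is $c_e(k,0;s)$, because
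$(s,-s)_{2k}=(s^2,q^{2k}s^2;q^2)_k$. Also
$c_e(k,l;s)=c_e(0,l;s)\,c_e(k,0;q^{2l}s)$ by definition. Using \eqref{ends} and
the symmetry of $g$, we obtain
\[
f(x;s|a,-a,c,-c|q)=\sum_{l\ge0}c_e(0,l;s)\,g(q^{2l}s|q,a^2)
=\sum_{k,l\ge0}c_e(k,l;s)\,x^{2k+2l-\lambda}.
\]
Replacing $s$ by $q^{m+n}s$ and substituting in \eqref{odd} gives \eqref{four}.
\qed

\begin{rmk}
The polynomial version \cite[Theorem 1.3]{HNS} follows at once. Let $a,b,c,d$ be
generic and $\lambda\in\mathbb Z_{\ge0}$. At $s=q^{-\lambda}$ the $E_j$ remain
distinct and no denominator in \eqref{four} vanishes. The numerator factor
$(s)_{m+n+2l}\,(q^{2m+2n+4l}s^2;q^2)_k$ restricts the sum to
$k+2l+m+n\le\lambda$. By uniqueness, this finite sum is the Askey--Wilson
polynomial $p_\lambda(x)$ divided by its leading coefficient
$(abcdq^{\lambda-1})_\lambda$.
\end{rmk}

\end{document}
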